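\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\dist}{\textnormal{\textsf{dist}}}

\begin{document}

\begin{titlepage}
\title{Grids and Wires: A Short Proof of the $O(f^2k^2)$ Bound\\ for Exact Planar Emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
An exact planar emulator of an edge-weighted planar graph with $k$ terminals is a planar graph that has the same distances between these terminals. Li, Tan, and Zhang proved that $O(f^2k^2)$ vertices suffice when the terminals lie on $f$ faces. We give a short, self-contained proof of their theorem.

The proof repeats one operation, which replaces the part of the graph inside a disc by the quarter-grid of Chang and Ophelders. In this grid, a boundary vertex reaches a whole arc of the boundary by shortest paths that pass through a common edge. This lets us merge terminal shortest paths, two at a time, until only $O(fk)$ remain. No linear program, flow argument, or rerouting of curves is needed.
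\end{abstract}
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

A computation on a large graph often depends only on how a few of its vertices relate to each other. Vertex sparsification asks for a small graph that can stand in for the large one in such a computation.

Here the information to be kept is distance. Let $G$ be a planar graph with nonnegative edge lengths, and let $T\subseteq V(G)$ be a set of $k$ \emph{terminals}. An edge-weighted graph $H$ with $T\subseteq V(H)$ is an \emph{exact emulator} of $G$ if
\[
\dist_H(s,t)=\dist_G(s,t)\qquad\text{for all } s,t\in T,
\]
and its \emph{size} is $|V(H)|$.

A weighted clique on $T$ is always an exact emulator, so the problem is to keep $H$ small while retaining some structure of $G$. If $H$ must be a minor of $G$, then size $O(k^4)$ is always possible and size $\Omega(k^2)$ is sometimes necessary, as shown by Krauthgamer, Nguyen, and Zondiner~\cite{KNZ14}.

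We ask only that $H$ be planar. If an error of $1+\varepsilon$ is allowed, then nearly linear size is possible, by work of Chang, Krauthgamer, and Tan~\cite{CKT22}. For exact emulators, Chang and Ophelders~\cite{CO20} and Goranci, Henzinger, and Peng~\cite{GHP20} obtained size $O(k^2)$ when one face contains all the terminals. Li, Tan, and Zhang~\cite{LTZ25} then obtained size $O(f^2k^2)$ for $f$ faces. The one-face construction is an explicit grid, whereas the proof for $f$ faces is long and uses quite different tools. This suggests a question:
\[
\emph{Can the bound for $f$ faces be derived from the one-face grid?}
\]

\subsection{Our Result}

We show that it can, and so obtain a short proof of the following theorem.

\begin{theorem}[Li, Tan, and Zhang \cite{LTZ25}]\label{thm:main}
Suppose that the $k$ terminals of an edge-weighted plane graph $G$ are covered by the boundaries of $f$ faces. Then $G$ has a planar exact emulator with $O(f^2k^2)$ vertices.
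\end{theorem}

The proof in \cite{LTZ25}, the only earlier one we know of, has two parts. The first selects $O(f)$ critical shortest paths from each terminal and reroutes them until they form a skeleton with the right crossing pattern. The second shows that suitable edge lengths exist, using Farkas' lemma, a morphing of flows, and Wye-Delta transformations. Our proof needs neither part. Each of its merging steps preserves all terminal distances, so there is never an unweighted skeleton whose lengths have to be found afterwards. We use only standard facts about plane graphs, and we include a proof of the one-face result.

Several ingredients come from earlier work. The grid and its L-shaped shortest paths are due to Chang and Ophelders~\cite{CO20}, and the count of path intersections in Section~\ref{sec:assemble} is that of \cite{KNZ14}. From \cite{LTZ25} we keep the target of $O(f)$ paths per terminal, the use of an order on the faces to break symmetry, and the separate one-face emulators for pairs on a common face. Our Claim~\ref{clm:empty} is the counterpart of their bound on the number of critical paths. Replacing pieces of a planar graph by emulators is also a basic step in \cite{CKT22}. What is new here is to cut the grid in two in order to merge shortest paths, and to absorb one half into a disc that grows around a face.

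\paragraph{Related Work.}
Chen, Pylyavskyy, and Tan~\cite{CPT26} recently determined the realizations of a one-face metric in a disc that have the fewest edges. Dhar et al.~\cite{DKK26} showed that it is NP-hard to decide whether a given metric has any planar realization. We do not address the question, posed in \cite{LTZ25}, of whether size $O(k^2)$ is possible for every $f$.

\paragraph{Organization.}
Section~\ref{sec:overview} introduces the grid and explains the idea for two faces. Section~\ref{sec:wires} reduces the number of paths to $O(fk)$, and Section~\ref{sec:assemble} builds the emulator from these paths. The one-face result is proved in Appendix~\ref{apd:grid}.

\section{Technical Overview: the 2-Face Case}\label{sec:overview}

All graphs are undirected, have nonnegative edge lengths, and are drawn on the sphere without crossings. A \emph{disc} is a closed topological disc, and all curves are piecewise linear. We first state our one tool precisely, and then describe informally how it is used.

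\subsection*{The quarter-grid}

The \emph{quarter-grid} $Q_n$ has a vertex $(i,j)$ for all $1\le i\le j\le n$, and an edge between any two vertices that differ by $1$ in one coordinate and agree in the other. For $i\le j$, the \emph{L-path} $L_{ij}$ is
\[
(i,i),(i,i+1),\ldots,(i,j),(i+1,j),\ldots,(j,j).
\]

\begin{lemma}[\cite{CO20}]\label{lem:grid}
Let $X$ be a connected graph drawn in a disc, and let $v_1,\ldots,v_n$ be distinct vertices of $X$ that lie on the boundary of the disc in this cyclic order. Then $Q_n$ has nonnegative edge lengths under which, for all $i\le j$, the L-path $L_{ij}$ is a shortest path and has length $\dist_X(v_i,v_j)$.
\end{lemma}

We identify $(i,i)$ with $v_i$ and call the result \emph{the grid of $X$ on $v_1,\ldots,v_n$}. It has at most $n^2$ vertices. The straight-line drawing of $Q_n$ lies in the triangle $\{(x,y):0\le x\le y\le n+1\}$ and touches its boundary only at the points $(i,i)$. By a homeomorphism, we can therefore draw the grid in any disc $D$, touching $\partial D$ only at $v_1,\ldots,v_n$, with these vertices at any prescribed positions in this cyclic order.

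\subsection*{Cutting the grid}

Fix $1\le r<n$. For each $i\le r$, subdivide the edge from $(i,r)$ to $(i,r+1)$ by a vertex $p_i$, giving each half of the edge half of its length. The line $y=r+\frac12$ passes through $p_1,\ldots,p_r$ and cuts $D$ into two discs. One, $D^-$, contains $v_1,\ldots,v_r$. The other, $D^+$, contains the boundary arc through $v_{r+1},\ldots,v_n$. Let $Q^-$ and $Q^+$ be the parts of the grid in these discs (see Figure~\ref{fig}). The following is immediate from the definitions.

\begin{observation}\label{obs:cut}
The graphs $Q^-$ and $Q^+$ are connected and share only $p_1,\ldots,p_r$, which have degree one in $Q^-$. If $i\le j\le r$, then $L_{ij}$ lies in $Q^-$. If $i\le r<j$, then $L_{ij}$ runs in $Q^-$ from $v_i$ to $p_i$, and then in $Q^+$ from $p_i$ to $v_j$.
\end{observation}

The point is that the vertex $p_i$ does not depend on $j$.

\begin{figure}[h]
\centering
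\begin{tikzpicture}[scale=0.75]
\fill[black!10] (3.5,-0.4) -- (6.6,-0.4) -- (6.6,-6.6) -- (3.5,-3.5) -- cycle;
\foreach \i in {1,...,6}{
  \draw[gray] (\i,-\i) -- (6,-\i);
  \draw[gray] (\i,-1) -- (\i,-\i);
}
\draw[red,very thick] (2,-2) -- (6,-2) -- (6,-6);
\draw[red,very thick] (4,-2) -- (4,-4);
\draw[dashed] (3.5,-0.4) -- (3.5,-3.5);
\foreach \i in {1,...,6}{
  \fill (\i,-\i) circle (3pt);
  \node[below left] at (\i,-\i) {$v_{\i}$};
}
\foreach \i in {1,2,3}{\draw[fill=white] (3.5,-\i) circle (3pt);}
\node at (3.26,-1.65) {\scriptsize $p_2$};
\node at (2.3,0) {$Q^-$};
\node at (5,0) {$Q^+$};
\begin{scope}[xshift=9.5cm]
\draw[fill=black!22] (0,-6.5) rectangle (6,-5.2);
\fill[black!10] (1,-5.2) -- (5,-5.2) -- (4.4,-4.2) -- (1.6,-4.2) -- cycle;
\draw (1,-5.2) -- (5,-5.2);
\draw[red,very thick] (3,-0.4) -- (3,-1.87);
\draw[red,very thick] (1,-5.2) -- (3,-1.87) -- (5,-5.2);
\draw[dashed] (1.6,-4.2) -- (4.4,-4.2);
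\fill (3,-0.4) circle (3pt);
\fill (3,-1.87) circle (3pt);
\fill (1,-5.2) circle (3pt);
\fill (5,-5.2) circle (3pt);
\node[right] at (3,-0.4) {$a$};
\node[right] at (3,-1.75) {$z$};
\node[above left] at (1,-5.2) {$b$};
\node[above right] at (5,-5.2) {$b'$};
\node at (3,-3.4) {$D^-$};
\node at (3,-4.7) {$D^+$};
\node at (3,-5.45) {$e$};
\node at (5.2,-6) {$K_j$};
\end{scope}
\end{tikzpicture}
\caption{Left: the cut grid for $n=6$ and $r=3$. Both $L_{24}$ and $L_{26}$ pass through $p_2$. Right: a merging step. The disc $D$ is refilled with a grid, and $D^+$ is added to $K_j$.\label{fig}}
\end{figure}

\subsection*{Merging paths, for two faces and for $f$ faces}

The union of $N$ consistently chosen shortest paths has $O(N^2)$ branching vertices. With two faces there may be $\Theta(k^2)$ paths from one face to the other, and we would like to have $O(k)$.

Take two shortest paths from a terminal $a$ on the outer face to terminals $b,b'$ on the inner face. After they separate, they bound a triangular region $D$ whose base is on the inner face. Replace the inside of $D$ by a grid, cut the grid between the base and the two sides, and regard $D^+$ as part of the inner face from now on. Outside the enlarged face, the two paths have become one, and every other path is still a single path. We repeat this until $O(1)$ paths leave each outer terminal. The absorbed pieces may be very large, but together they form a disc with $O(k)$ relevant boundary vertices, so one last grid replaces them all.

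With $f$ faces, the region $D$ must avoid all of the faces. Euler's formula provides such a region whenever at least $3f$ paths leave $a$. We merge the paths that leave a face before we start to enlarge that face, and this leaves $O(fk)$ paths in total.

\section{The $f$-Face Case: Merging the Paths}\label{sec:wires}

We now prove Theorem~\ref{thm:main}. We may assume that $G$ is connected, since the components can be treated separately. Let $F_1,\ldots,F_f$ be the given faces. Assign each terminal to one face that contains it, and let $T_i$ be the set assigned to $F_i$. We discard the faces with $T_i=\emptyset$. We order $T_i$ along the boundary walk of $F_i$, using one occurrence of each terminal.

\subsection{Layouts and wires}

A \emph{layout} consists of pairwise disjoint discs $K_1,\ldots,K_f$, connected plane graphs $\Gamma_0,\Gamma_1,\ldots,\Gamma_f$, and a set of \emph{wires}. The boundary of each $K_i$ is divided into a closed arc, its \emph{back}, and the remaining open arc, its \emph{front}. We write $\Gamma=\Gamma_0\cup\cdots\cup\Gamma_f$ and $d_i=\dist_{\Gamma_i}$, and we require the following.

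\begin{enumerate}[label=\textbf{L\arabic*.},ref=L\arabic*]
\item\label{L1} For $i\ge1$, the graph $\Gamma_i$ is drawn in $K_i$ and contains $T_i$. These terminals lie in order on the back of $K_i$.
\item\label{L2} The graph $\Gamma_0$ meets $K_i$ only in some points of its front, called the \emph{ports} of $K_i$. Every port is a vertex of $\Gamma_i$ and a vertex of degree one in $\Gamma_0$.
\item\label{L3} $\dist_\Gamma(s,t)=\dist_G(s,t)$ for all $s,t\in T$.
\item\label{L4} A wire is an unordered pair of ports of different discs. For all $s\in T_i$ and $t\in T_j$ with $i\ne j$, there is a wire $\{u,v\}$, with $u$ on $K_i$ and $v$ on $K_j$, such that
\[
d_i(s,u)+d_0(u,v)+d_j(v,t)\le\dist_G(s,t).
\]
\end{enumerate}

By \ref{L2}, a port is never an internal vertex of a path in $\Gamma_0$.

\paragraph{The initial layout.}
Take a copy of $G$, in which the copy of a terminal $t$ is called $t^\circ$, and choose $K_i$ inside the face $F_i$. Place $T_i$ in order on the back of $K_i$. Join each $t\in T_i$ to $t^\circ$ by a path of two zero-length edges whose middle vertex is on the front of $K_i$, drawing these paths disjointly. Inside $K_i$, also join each two terminals $s,t$ that are consecutive on the back by an edge of length $\dist_G(s,t)$. Let $\Gamma_i$ be the part of this graph inside $K_i$, and let $\Gamma_0$ be the part outside the discs, including the ports. Make every pair of ports of different discs a wire. This is a layout, and $K_i$ has exactly $|T_i|$ ports.

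The goal of this section is the following lemma.

\begin{lemma}\label{lem:wires}
There is a layout with at most $3fk$ wires.
\end{lemma}

\subsection{Finding an empty region}

Consider any layout. Let $a$ be a port, and let $B$ be a set of at least $3f$ ports such that $\{a,b\}$ is a wire for every $b\in B$. Fix a shortest-path tree of $\Gamma_0$ rooted at $a$, and let $R$ be the union of its paths from $a$ to $B$. The tree $R$ meets the discs only in $B\cup\{a\}$.

\begin{claim}\label{clm:empty}
There are distinct $b,b'\in B$ on a common disc $K_j$ such that the $b$-$b'$ path of $R$ and the arc $e$ of the front of $K_j$ between $b$ and $b'$ bound a disc $D$ with $D\cap(K_1\cup\cdots\cup K_f)=e$.
\end{claim}

\begin{proof}
On each front, take the arcs between consecutive points of $B$, and add them to $R$ as edges. The number of arcs is $q\ge|B|-f\ge2f$. The resulting plane graph has $q+1$ faces. Since $R$ is a spanning tree of it, the duals of the $q$ arcs form a spanning tree of the dual graph.

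The interior of each disc $K_i$ lies in a single face. Call the other faces \emph{empty}; there are at least $q+1-f$ of them. Every arc has a disc on one side, so it borders at most one empty face. If every empty face bordered two or more arcs, we would have $2(q+1-f)\le q$, that is, $q\le 2f-2$. Hence some empty face is a leaf of the dual tree.

Let $e$ be the arc bordering this face, with ends $b,b'$. The two sides of the cycle that $e$ forms with $R$ correspond to the two components of the dual tree minus the dual of $e$. So one side contains the empty face and no other face. Let $D$ be the closure of that side. Its interior is disjoint from all the discs, and its boundary meets them only in $e$.
\end{proof}

\subsection{Merging two wires}

\begin{claim}\label{clm:merge}
Let $a$, $B$, and $K_j$ be as above. There is a layout in which every disc other than $K_j$ is unchanged and has the same ports, no pair of discs has more wires between them than before, and there are fewer wires between $K_j$ and the disc of $a$.
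\end{claim}

\begin{proof}
Take $b,b',e,D$ from Claim~\ref{clm:empty}. Number the vertices of $\Gamma_0$ on $\partial D$ in cyclic order, so that $v_1,\ldots,v_r$ are the internal vertices of the $b$-$b'$ path of $R$ and $v_{r+1},\ldots,v_n$ are the ports on $e$, including $b$ and $b'$. Call $v_1,\ldots,v_r$ the \emph{side vertices}. The vertex $z$ at which the paths of $R$ from $a$ to $b$ and to $b'$ separate is a side vertex.

Let $X$ be the part of $\Gamma_0$ drawn in $D$. For each port on $e$, its unique edge in $\Gamma_0$ belongs to $X$: for $b$ and $b'$ this edge lies on $\partial D$, and for the other ports it must enter $D$, because $K_j$ occupies the other side of $e$. Thus $X$ is attached to the rest of $\Gamma_0$ only at side vertices. As $\Gamma_0$ is connected and the side vertices form a path in $X$, the graph $X$ is connected.

\medskip\noindent\textbf{The new discs and graphs.}
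Replace $X$ by its grid on $v_1,\ldots,v_n$, drawn in $D$, and cut the grid as in Observation~\ref{obs:cut}. Let
\[
K_j'=K_j\cup D^+,\qquad \Gamma_j'=\Gamma_j\cup Q^+,
\]
and let $\Gamma_0'$ be $\Gamma_0$ with $X$ replaced by $Q^-$. Everything else stays the same. We write $d_0'$ and $d_j'$ for the new distances.

The discs $K_j$ and $D^+$ meet exactly in the arc $e$ of the front. So $K_j'$ is a disc, disjoint from the other discs, and we give it the same back as $K_j$. Its ports are $p_1,\ldots,p_r$ and the old ports of $K_j$ outside $e$. By Observation~\ref{obs:cut}, the graphs $\Gamma_0'$ and $\Gamma_j'$ are connected, and \ref{L1} and \ref{L2} hold. The graph $X$ contains no terminal and is attached to the rest of $\Gamma$ only at $v_1,\ldots,v_n$. The grid has the same distances as $X$ between these vertices, so \ref{L3} holds as well.

\medskip\noindent\textbf{The new wires.}
For each wire $\{u,v\}$, take a shortest $u$-$v$ path in $\Gamma_0$, using the paths of $R$ for $\{a,b\}$ and $\{a,b'\}$. Consider its maximal subpaths formed by edges of $X$. Each end of such a subpath is a side vertex, or else is an end of the wire that lies on $e$. Replace each of these subpaths by the L-path with the same ends. By Lemma~\ref{lem:grid}, the resulting walk has length at most $d_0(u,v)$. Since $u$ and $v$ are on different discs, there are only two cases.
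\begin{itemize}
\item \emph{Neither end is on $e$.} Then all the L-paths lie in $Q^-$, so $d_0'(u,v)\le d_0(u,v)$. We keep the wire.
\item \emph{Exactly one end, say $v$, is on $e$.} Then the last L-path goes from a side vertex $v_h$ to $v$, and all earlier ones lie in $Q^-$. The walk therefore runs in $\Gamma_0'$ from $u$ to $p_h$, and then in $Q^+$ to $v$. This gives
\[
d_0'(u,p_h)+d_j'(p_h,v)\le d_0(u,v).
\]
We replace the wire by $\{u,p_h\}$.
\end{itemize}
Since $\Gamma_j\subseteq\Gamma_j'$, in both cases the new wire satisfies \ref{L4} for every terminal pair for which the old wire did.

Each wire has become a single wire between the same two discs. Finally, the path of $R$ from $a$ to $z$ meets $D$ only at $z$, and the paths of $R$ from $z$ to $b$ and to $b'$ lie in $X$. So $v_h=z$ for both $\{a,b\}$ and $\{a,b'\}$, and these two wires become the same wire.
\end{proof}

\subsection{The order of the merges}

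\begin{proof}[Proof of Lemma~\ref{lem:wires}]
Say that a wire between $K_i$ and $K_j$, where $i>j$, \emph{starts} at its port on $K_i$. Begin with the initial layout, and perform stages $i=2,\ldots,f$ in this order. In stage $i$, as long as at least $3f$ wires start at some port $a$ of $K_i$, apply Claim~\ref{clm:merge} with $B$ the set of their other ends. Each application reduces the number of wires, so the stage ends.

Stage $i$ changes only discs $K_j$ with $j<i$. Hence $K_i$ still has its $|T_i|$ initial ports at the end of stage $i$, and at that moment at most $3f|T_i|$ wires start on $K_i$. Later stages do not increase this number. No wire starts on $K_1$, so at most $\sum_{i\ge2}3f|T_i|\le3fk$ wires remain.
\end{proof}

\section{The $f$-Face Case: Assembling the Emulator}\label{sec:assemble}

The next lemma, together with Lemma~\ref{lem:wires}, proves Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:assemble}
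If there is a layout with $N$ wires, then $G$ has a planar exact emulator with $O(k^2+N^2)$ vertices.
\end{lemma}

\begin{proof}
Let $U_i$ be the set of ports of $K_i$ that belong to a wire, so that $\sum_i|U_i|\le2N$. The emulator $H$ is the union of three kinds of pieces.

\medskip\noindent\textbf{Outside the discs.}
Choose a shortest path in $\Gamma_0$ for each wire. To break ties, give the edges distinct powers of $2$ as labels and prefer the path with the smaller sum of labels. Subpaths of preferred paths are preferred, so two chosen paths that meet do so in a common subpath. Let $H_0$ be the union of the chosen paths, with the vertices of degree two suppressed and the lengths of their two edges added. At a vertex of degree at least three, two of the paths use different pairs of edges, so this vertex is an end of their common subpath. The vertices of degree one are ends of wires. Hence $|V(H_0)|\le2\binom N2+2N$.

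\medskip\noindent\textbf{Inside the discs.}
For $i\ge1$, let $H_i$ be the grid of $\Gamma_i$ on the boundary vertices $T_i\cup U_i$, drawn in $K_i$. These grids have at most $\sum_i(|T_i|+|U_i|)^2\le(k+2N)^2$ vertices in total.

\medskip\noindent\textbf{Behind the discs.}
In the \emph{initial} layout, $\Gamma_0$ is drawn in the disc complementary to the interior of $K_i$. The ports of $K_i$ lie on the boundary of this disc, and they have the same order and distances as the terminals $T_i$ in $G$. So Lemma~\ref{lem:grid} gives a grid $H_i'$ on $T_i$ that realizes $\dist_G$ on $T_i$. In the given layout, neither $\Gamma_0$ nor another disc touches the back of $K_i$. We can therefore draw $H_i'$ in a thin disc attached to the outside of $K_i$ along its back. These grids have at most $k^2$ vertices in total.

\medskip
Thus $H$ is planar and has $O(k^2+N^2)$ vertices. It remains to check the distances.

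Let $s\in T_i$ and $t\in T_j$. If $i=j$, then $H_i'$ contains an $s$-$t$ path of length $\dist_G(s,t)$. If $i\ne j$, take the wire $\{u,v\}$ given by \ref{L4}. The graphs $H_i$, $H_0$, and $H_j$ contain paths from $s$ to $u$, from $u$ to $v$, and from $v$ to $t$, of lengths $d_i(s,u)$, $d_0(u,v)$, and $d_j(v,t)$. In both cases $\dist_H(s,t)\le\dist_G(s,t)$.

For the reverse inequality, the triangle inequality lets us consider only an $s$-$t$ path in $H$ with no terminal in its interior. If the path lies in some $H_\ell'$, then its length is at least $\dist_G(s,t)$. Otherwise it splits at ports into subpaths of $H_0,H_1,\ldots,H_f$, each at least as long as the distance between its ends in $\Gamma$. Its length is then at least $\dist_\Gamma(s,t)$, which equals $\dist_G(s,t)$ by \ref{L3}.
\end{proof}

The emulator may have edges of length zero. If $G$ has positive edge lengths, then these edges can be contracted without identifying two terminals, which gives an emulator with positive edge lengths.

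\appendix

\section{Proof of Lemma~\ref{lem:grid}}\label{apd:grid}

We use the classical decomposition of such a metric into circular cuts \cite{BD92,CF98}, and derive it along the way. Write $\delta(i,j)=\dist_X(v_i,v_j)$, with $v_{n+1}=v_1$. For each interval $[\alpha,\beta]$ with $2\le\alpha\le\beta\le n$, define the weight
\[
\mu_{\alpha\beta}=\tfrac12\bigl(\delta(\alpha-1,\beta)+\delta(\alpha,\beta+1)-\delta(\alpha,\beta)-\delta(\alpha-1,\beta+1)\bigr).
\]
A shortest $v_{\alpha-1}$-$v_\beta$ path and a shortest $v_\alpha$-$v_{\beta+1}$ path either share an end or have alternating ends on the boundary of the disc, so they have a common vertex. Exchanging their tails there gives a $v_{\alpha-1}$-$v_{\beta+1}$ walk and a $v_\alpha$-$v_\beta$ walk of the same total length. Hence $\mu_{\alpha\beta}\ge0$.

For $i\le j$, the total weight of the intervals that contain both $i$ and $j$ telescopes:
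\[
\sum_{\alpha=2}^{i}\sum_{\beta=j}^{n}\mu_{\alpha\beta}=\tfrac12\bigl(\delta(1,i)+\delta(1,j)-\delta(i,j)\bigr).
\]
In particular, the intervals that contain $i$ have total weight $\delta(1,i)$. It follows that the intervals that contain exactly one of $i$ and $j$ have total weight $\delta(i,j)$.

Let $S_{\alpha\beta}=\{(x,y)\in V(Q_n):\alpha\le x\le y\le\beta\}$, so that $(i,i)\in S_{\alpha\beta}$ exactly when $i\in[\alpha,\beta]$. Define the length of an edge of $Q_n$ to be the sum of $\mu_{\alpha\beta}$ over the sets $S_{\alpha\beta}$ that contain exactly one of its ends.

A path from $(i,i)$ to $(j,j)$ crosses the boundary of $S_{\alpha\beta}$ whenever $[\alpha,\beta]$ contains exactly one of $i$ and $j$. So its length is at least $\delta(i,j)$. The set of vertices of $L_{ij}$ that lie in $S_{\alpha\beta}$ is
\begin{itemize}[noitemsep]
\item all of $L_{ij}$, if $[\alpha,\beta]$ contains both $i$ and $j$;
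\item the prefix $(i,i),\ldots,(i,\beta)$, if it contains only $i$;
\item the suffix $(\alpha,j),\ldots,(j,j)$, if it contains only $j$; and
\item empty, if it contains neither.
\end{itemize}
So $L_{ij}$ crosses the boundary of $S_{\alpha\beta}$ once in the middle two cases and never otherwise, and its length is exactly $\delta(i,j)$.\qed

\end{document}
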